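\documentclass[aps,prd,nofootinbib,floatfix,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sq}{\mathrm{sq}}

\begin{document}
\title{Self-Calibrated FRB Timing as a Probe of nHz to $\mu$Hz Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast Radio Burst (FRB) timing searches for gravitational waves (GWs) in the difference of burst arrival times at two radio dishes tens of AU apart. The existing forecast assumes freely falling dishes with known clocks, and it ends at the burst rate. We remove both restrictions. For four repeaters on a square perpendicular to the baseline, an alternating sum of the delays is free of clock and displacement noise at every frequency. At long wavelengths it retains $69\%$ of the mean GW power, and no other choice of sources can improve the calibrated sensitivity by more than $3\%$. For $N$ randomly timed bursts in a time $T$, we construct a statistic that is unbiased for arbitrary clock and trajectory errors and bound its signal-to-noise ratio at finite $N$. The accessible bandwidth is of order $N^2/T$ instead of $N/T$, and no analysis can exceed this. For representative outer solar system spacecraft, the threshold at 10 nHz is about $10^3$ times lower than the limit set by acceleration noise. We also show that the published broadband threshold must be raised by a factor of order $(fT)^{1/2}$, even for ideal dishes.
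\end{abstract}
\maketitle

\section{Introduction}
Gravitational waves (GWs) have been detected near 100 Hz \cite{LIGO}, pulsar timing arrays (PTAs) report evidence for a background at nHz frequencies \cite{NG15}, and LISA will observe the mHz band \cite{LISA}. Proposals for the $\mu$Hz gap between PTAs and LISA include $\mu$Ares \cite{muAres}, ranging between asteroids \cite{asteroids} or outer solar system spacecraft \cite{MM}, fast astrometry \cite{MC}, and high-cadence pulsar timing \cite{SK}. The proposals that use local test masses face a common difficulty. Unmodeled forces, including the pull of asteroids \cite{GGN}, cause displacements that grow rapidly toward low frequencies.

Lu, Wang and Xiao \cite{LWX} proposed a probe based on repeating Fast Radio Bursts (FRBs). Two dishes separated by tens of AU record the same burst and measure its arrival time difference to about 0.1 ns, as in the distance measurement of Boone and McQuinn \cite{BM}. This difference depends only on the GWs in the solar system. The forecast of Ref.~\cite{LWX} rests on two restrictions. First, the clocks and the departures of the dishes from free fall are taken to be known to the timing precision. Ranging does not supply this knowledge, since it responds to a GW and to a push on a dish in the same way. The recent mission study estimates non-gravitational displacements of 30 cm per year even under favorable assumptions \cite{NIAC}, which is ten times the timing error. Second, the highest frequency is taken to be the burst rate.

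In this work, we show that neither restriction is needed. The bursts themselves calibrate the dishes, at a small cost in signal that we prove to be nearly the least possible. The calibration works with irregular burst times, and the same irregularity removes the cutoff at the burst rate. We also derive upper limits on the sensitivity of any analysis. They show that the curve of Ref.~\cite{LWX}, which was offered as an order-of-magnitude estimate, cannot be reached for a broadband background. Our gain is therefore measured against what real dishes could otherwise achieve, and not against that curve.

Several ingredients are known. Reference~\cite{LWX} noted that the angular correlation distinguishes GWs from a dipole perturbation. Tinto \cite{Tinto} canceled clock and ephemeris noise in PTAs with combinations of five pulsars, and Roebber \cite{Roebber} studied how the sky distribution affects this separation. We use the same cancellation principle. Displacement-noise-free interferometry \cite{KC,CK,Chen06} achieves a similar cancellation with local links, but it needs at least five test masses and its response is suppressed at long wavelengths. Random sampling has long been known to avoid aliasing \cite{SS,Masry}, and asynchronous sampling has been applied to PTAs \cite{WMC}. To our knowledge, the exact two-dish response, the bound over all source positions, and the finite-$N$ sensitivity derived below are new.

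\section{Gravitational Wave Signals and Dish Noise in FRB Timing}
The main result of this section is Eq.~\eqref{eq:asq}, the GW response of a combination of delays that contains no clock or displacement noise. We set $c=1$ and follow the conventions of Ref.~\cite{LWX}. A stationary, isotropic and unpolarized Gaussian background is written as
\begin{equation}
h_{ab}=\int_{-\infty}^{\infty}\!\dd f\!\int\!\dd^2\hat n\sum_{p=+,\times}\tilde h_p\,e^p_{ab}\,e^{i\omega(t-\hat n\cdot\bm x)},
\end{equation}
with $\omega=2\pi f$ and
$\langle\tilde h_p\tilde h^*_{p'}\rangle=S_h\delta_{pp'}\delta(f-f')\delta^2(\hat n,\hat n')/8\pi$.
Its energy fraction is $\Omega_{\rm gw}=4\pi^2f^3S_h/3H_0^2$.

Dishes A and B have fixed nominal positions $\mp l\hat b/2$. For a source in direction $\hat s$ we define $\mu=\hat s\cdot\hat b$, $u=\hat n\cdot\hat b$ and $\Delta=\omega l$. We label a burst by the time $t$ at which it crosses the midpoint. After the geometric delay is subtracted, the measured arrival time difference is
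\begin{equation}\label{eq:data}
y=\tau(t,\hat s)+\nu(t,\hat s)+\delta ,
\end{equation}
where $\delta$ is the timing error, of variance $\sigma^2$. The GW term, derived in Appendix B of Ref.~\cite{LWX}, is
\begin{equation}\label{eq:tau}
\tau=-\int\!\dd f\,\dd^2\hat n\,\frac{e^{i\omega t}}{\omega}\sin\frac{\Delta(\mu+u)}{2}\sum_p\tilde h_pF_p ,
\end{equation}
where $F_p=\hat s_a\hat s_be^p_{ab}/(1+\hat n\cdot\hat s)$. The term $\nu$ is the dish noise. Let $c_{A,B}$ be the clock errors and $\bm\xi_{A,B}$ the displacements from the nominal free-fall positions. Evaluating each at the time of reception gives
\begin{equation}\label{eq:nu}
\nu=\big[c_B-\hat s\cdot\bm\xi_B\big]_{t-l\mu/2}-\big[c_A-\hat s\cdot\bm\xi_A\big]_{t+l\mu/2}.
\end{equation}

Because of the retardation, $\nu$ is not simply a monopole plus a dipole on the sky. However, it is exactly an affine function of $\hat s$ among sources that share the same $\mu$. Four such sources lie on a circle, so some combination of their delays cancels $\nu$. Three never suffice, since three points of a sphere are affinely independent.

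We take $\hat b=\hat z$ and $\hat s_j=\hat x,\hat y,-\hat x,-\hat y$, with signs $\epsilon_j=+,-,+,-$. Then $\sum_j\epsilon_j=0$ and $\sum_j\epsilon_j\hat s_j=0$, so
\begin{equation}\label{eq:null}
\sum_j\epsilon_j\,\nu(t,\hat s_j)=0
\end{equation}
for all eight noise functions in Eq.~\eqref{eq:nu}, whatever their origin or time dependence. The signal that remains is $z(t)=\frac14\sum_j\epsilon_j\tau(t,\hat s_j)$. In Appendix~\ref{app:response} we show that its one-sided power spectrum is $P(f)=S_h\alpha_\sq/4\omega^2$, with
\begin{equation}\label{eq:asq}
\alpha_\sq(\Delta)=8\int_0^1\frac{u\,\sin^2(\Delta u/2)}{1+u^2}\,\dd u .
\end{equation}
This response is positive for all $\Delta>0$. It approaches $(1-\ln2)\Delta^2$ for $\Delta\ll1$ and $2\ln2$ for $\Delta\gg1$.

In the same normalization, the sky-averaged response of one uncalibrated sightline is $\bar\alpha=2F_{\rm auto}$, where $F_{\rm auto}$ is defined in Ref.~\cite{LWX}. Its limits are $4\Delta^2/9$ and $8/3$. The square therefore keeps $69\%$ of the power at long wavelengths and $52\%$ at short wavelengths. No extra power of $\Delta$ is lost, because a GW deflects light from distant sources at order $h$ in a pattern that no displacement can imitate.

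\section{Correlation Function of the Calibrated Signal}
Equation~\eqref{eq:null} refers to simultaneous measurements, whereas bursts arrive one at a time. We first show how to use it with such data and obtain the sensitivity. We then use the angular correlation to show that other source positions do no better.

\subsection{Temporal Power Spectrum}
We model the four repeaters as Poisson sources, observed so that their detection rates are equal. Given $N$ bursts in a time $T$, listed in random order, the pairs $(t_k,j_k)$ of time and source are then independent and uniform. We assume that they are independent of the dish noise. We also allow each source an unknown constant and linear delay, which account for its position and proper motion.

For burst $k$, we predict the dish noise from the bursts earlier in the list, subtract the prediction $\hat\nu_k$, and apply the sign:
\begin{equation}\label{eq:r}
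r_k=\epsilon_{j_k}\big[y_k-\hat\nu_k(t_k,j_k)\big].
\end{equation}
The prediction is chosen to obey Eq.~\eqref{eq:null}, up to a linear function of time. Averaging over which source has burst then removes both the true noise and the prediction, however poor the latter is. Thus $r_k$ is an unbiased sample of $z(t_k)$, up to a linear drift. We correlate these samples in pairs,
\begin{equation}\label{eq:Q}
Q=\sum_{i<k}w_i(t_i,t_k)\,r_ir_k ,
\end{equation}
using filters $w_i$ that match the expected correlation of $z$ and reject linear drifts. Sequential prediction \cite{Dawid} and the removal of nuisance bias from pair statistics \cite{Robins} are established ideas in statistics.

We construct $\hat\nu_k$ and $w_i$ in Appendix~\ref{app:pair} and prove two properties. First, the mean of $Q$ is linear in $S_h$ and contains no contribution from the dish noise or the white noise. This holds for arbitrary clock and displacement histories, which need not be Gaussian, stationary or correctly modeled.

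Second, let $\rho$ be the usual weak-signal ratio of the mean of $Q$ to its standard deviation without GWs \cite{AR}. If the noise is Gaussian with the covariance used for the prediction, then
\begin{equation}\label{eq:snr}
\rho^2\ \geq\ \mathcal E^2\,\frac{N^2}{4T\sigma^4}\int_0^\infty\!\dd f\,P(f)^2 ,
\end{equation}
where the efficiency is given by
\begin{equation}\label{eq:eff}
\mathcal E^2=\frac{2}{N^2}\sum_{i=1}^N(N-i)\max\!\Big(0,\,1-\beta-\frac{8d}{i}\Big).
\end{equation}
Here $d$ is the effective number of dish-noise modes above the timing noise, defined in Eq.~\eqref{eq:d}. The term $\beta$ accounts for the finite duration and the drift removal. For a flat spectrum of bandwidth $B\geq1/T$,
\begin{equation}\label{eq:beta}
\beta\leq\frac1{BT}\Big[1+\frac{3+2\ln(\pi BT)}{\pi^2}\Big].
\end{equation}
Up to terms of order $1/N$, $\mathcal E^2=(1-\beta)(1-\gamma^2+2\gamma\ln\gamma)$ with $\gamma=8d/[(1-\beta)N]<1$. Hence $\mathcal E\to1$ when $d\ll N$ and $BT\gg1$.

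The dish noise enters only through $d$, which grows slowly with its amplitude. Suppose each dish has white acceleration noise of one-sided spectrum $S_a$ per axis, and a clock with Allan variance $D/t$ at averaging time $t$. Then
\begin{equation}\label{eq:dbound}
d\leq10+\Big(\frac{NS_aT^3}{8\sigma^2}\Big)^{1/4}+\Big(\frac{NDT}{2\sigma^2}\Big)^{1/2}.
\end{equation}
By contrast, the threshold of an uncalibrated measurement grows in direct proportion to $S_a$.

To quote a sensitivity, we take $P$ flat between $f/2$ and $3f/2$ and evaluate $\Omega_{\rm gw}$ at the center. Equation~\eqref{eq:snr} guarantees $\rho\geq1$ at
\begin{equation}\label{eq:omega}
\delta\Omega_{\rm gw}=\frac{8\,\omega^4\sigma^2\sqrt{fT}}{3\,\mathcal E NH_0^2\,\alpha_\sq(\omega l)} .
\end{equation}
Table~\ref{tab:sens} evaluates this for the parameters of Ref.~\cite{LWX}: $l=50$ AU, $\sigma=0.1$ ns, $T=10$ yr and $N=10^4$. As an illustration we use $S_a^{1/2}=4\times10^{-12}\,{\rm m\,s^{-2}\,Hz^{-1/2}}$, which gives the 30 cm per year of Ref.~\cite{NIAC}. We take free-running clocks with $D=10^{-28}$ s. The last two terms of Eq.~\eqref{eq:dbound} are then 163 and 126, so $d<300$. Much noisier clocks would not bias $Q$, but they would need synchronization to keep $d$ small.

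\begin{table}[t]
\caption{Thresholds $h_0^2\delta\Omega_{\rm gw}$ from Eq.~\eqref{eq:omega}, where $H_0=100h_0\,{\rm km\,s^{-1}\,Mpc^{-1}}$. The guaranteed values use $d=300$ and Eq.~\eqref{eq:beta}. The gain compares them with one uncalibrated sightline or ranging arm limited only by the same acceleration noise.}
\label{tab:sens}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$f$ & For $\mathcal E=1$ & $\mathcal E$ & Guaranteed & Gain\\ \hline
10 nHz & $9.3\times10^{-12}$ & 0.13 & $7.0\times10^{-11}$ & 1300\\
30 nHz & $1.5\times10^{-10}$ & 0.38 & $3.8\times10^{-10}$ & 47\\
0.1 $\mu$Hz & $2.9\times10^{-9}$ & 0.47 & $6.3\times10^{-9}$ & 0.5\\
1 $\mu$Hz & $9.3\times10^{-7}$ & 0.50 & $1.9\times10^{-6}$ & $<1$\\
10 $\mu$Hz & $3.4\times10^{-4}$ & 0.51 & $6.6\times10^{-4}$ & $<1$
\end{tabular}
\end{ruledtabular}
\end{table}

The last column compares with the best uncalibrated sightline, which lies along the baseline. A ranging arm has the same long-wavelength response, $8\Delta^2/15$. Their noise spectrum is at least $S_\xi=2S_a/\omega^4$, while the timing noise spectrum is $S_n=2\sigma^2T/N$. We apply the standard formula $\rho^2=T\int\dd f\,(\text{signal}/\text{noise})^2$ to them. The ratio of thresholds is then $\mathcal ES_\xi/(3.6S_n)$. The factor 3.6 is the product of 1.74 from the responses and 2.07 from the slope of $S_\xi$ across the band.

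Self-calibration thus gains three orders of magnitude at 10 nHz. Above about $0.1\,\mu$Hz a ranging arm is more sensitive, although by itself it cannot tell a background from unknown acceleration noise.

The burst rate imposes no cutoff in Eq.~\eqref{eq:snr}. The information comes from pairs of bursts that fall within one coherence time $1/B$, and there are about $N^2/BT$ of them. At the threshold, the signal variance is $2\sigma^2\sqrt{BT}/\mathcal EN$. The signal therefore remains weak, as our definition of $\rho$ requires, until $BT\sim N^2$.

This is the true limit. In Appendix~\ref{app:limits} we show that any test of a background against white noise of unknown level obeys
\begin{equation}\label{eq:cutoff}
p_{\rm detection}-p_{\rm false\ alarm}\leq\frac{N}{\sqrt{BT}},
\end{equation}
whatever the GW amplitude. For $N=10^3$ and $T=10$ yr, the edge of the band moves from $3\,\mu$Hz to the mHz range. In practice the band ends earlier, where $\delta\Omega_{\rm gw}$ becomes too large to be interesting. For the parameters of Table~\ref{tab:sens}, it reaches unity somewhat below $10^{-4}$ Hz.

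\subsection{Angular Correlation}
We now allow any number of sources, with any positions and relative rates. The cross spectrum of two sightlines is $S_h\alpha(\hat s,\hat s')/4\omega^2$. At long wavelengths, $\tau$ is the astrometric deflection projected on the baseline, plus a dipole. Using the deflection correlation of Book and Flanagan \cite{BF}, we show in Appendix~\ref{app:angular} that
\begin{equation}\label{eq:split}
\alpha=\Delta^2\big[\Gamma(\hat s,\hat s')+L(\hat s,\hat s')\big]+\mathcal O(\Delta^4),
\end{equation}
where
\begin{equation}\label{eq:gbound}
|\Gamma(\hat s,\hat s')|\leq0.315\quad\text{for all }\hat s,\hat s' .
\end{equation}
Every term of $L$ is affine in $\hat s$ or in $\hat s'$. Dish noise can therefore erase $L$, and only $\Gamma$ carries evidence that survives calibration.

This leads to a limit on all analyses, proved in Appendix~\ref{app:limits}. Any estimator of the background amplitude that is unbiased for all white-noise levels has $\rho\leq\rho_{\max}$, where
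\begin{equation}\label{eq:rhomax}
\rho_{\max}^2=\frac{N^2}{4T\sigma^4}\int_0^\infty\!\dd f\,\Big(\frac{S_h\,\alpha_{\max}}{4\omega^2}\Big)^2 .
\end{equation}
Likewise, any test has $p_{\rm detection}-p_{\rm false\ alarm}\leq\rho_{\max}/2$. For ideal dishes with $\nu=0$,
\begin{equation}\label{eq:aideal}
\alpha_{\max}=\min\big(8\Delta^2/15,\ 16/3\big).
\end{equation}
If the analysis must also work for arbitrary dish noise,
\begin{equation}\label{eq:acal}
\alpha_{\max}=0.315\,\Delta^2\,[1+\mathcal O(\Delta^2)].
\end{equation}

Equations~\eqref{eq:snr} and \eqref{eq:rhomax} have the same form, and $1-\ln2=0.3069$. At long wavelengths and for $\mathcal E\to1$, the square is therefore within $3\%$ of the best calibrated sensitivity of any source catalog. It is also within a factor 1.74 of the best sensitivity of ideal dishes. At any frequency, the latter factor is at most 8.

The limit also tests the earlier forecast \cite{LWX}, which reads $\delta\Omega_{\rm gw}=8\omega^4\sigma^2/(3NH_0^2\bar\alpha)$ in our notation. For a background at this level with $B=f$ and $\Delta\ll1$, ideal dishes give $\rho_{\max}=1.2/\sqrt{fT}$. Exact knowledge of the white noise adds only $2.9/N$ to $\rho_{\max}^2$. At $1\,\mu$Hz this leaves $\rho_{\max}<0.1$ for $N\geq10^3$. The reason is that a broadband signal is spread over $fT$ modes with unknown phases, and their powers average down only as $\sqrt{fT}$.

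\section{Discussion}
FRB timing does not require freely falling dishes or known clocks. Two dishes and four repeaters suffice to cancel both kinds of noise, and the long-wavelength response that remains is close to the best possible. The cancellation includes gravitational pulls on the dishes, which drag-free control cannot remove. Random burst times do not spoil it, and they extend the band beyond the burst rate.

Our results hold within a model whose idealizations should be kept in mind. The baseline is fixed, as in Ref.~\cite{LWX}, and real repeaters will not form a perfect square. The cancellation stays exact for any four sources on a cone around the baseline. For any five sources it holds at leading order in $\Delta$, with the weights of Ref.~\cite{Tinto}. Appendix~\ref{app:pair} covers general weights, and Appendix~\ref{app:angular} gives the corresponding long-wavelength response.

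Real repeaters also cluster in time. This does not affect Eq.~\eqref{eq:null}, but the proof of Eq.~\eqref{eq:snr} uses Poisson statistics. Finally, we have not included red noise specific to one sightline, such as interstellar refraction, and a single square cannot distinguish it from $z(t)$. Cross-correlating two squares with different sources would remove the bias from such noise. A forecast with real catalogs and trajectories is left for future work.

\onecolumngrid
\appendix

\section{Response to Stochastic Gravitational Waves}\label{app:response}
Inserting the two-point function of $\tilde h_p$ into Eq.~\eqref{eq:tau} gives
\begin{equation}
\langle\tau(t,\hat s)\tau(t',\hat s')\rangle=\int_0^\infty\dd f\,\frac{S_h\,\alpha(\hat s,\hat s')}{4\omega^2}\cos\omega(t-t'),
\end{equation}
\begin{equation}\label{eq:alpha}
\alpha(\hat s,\hat s')=\frac1\pi\int\dd^2\hat n\,\sin\frac{\Delta(\mu+u)}2\,\sin\frac{\Delta(\mu'+u)}2\sum_pF_p(\hat s)F_p(\hat s').
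\end{equation}
For the square, all four sources have $\mu=0$, and adding opposite sources gives
\begin{equation}
\frac14\sum_j\epsilon_jF_p(\hat s_j)=\frac12\left[\frac{e^p_{xx}}{1-n_x^2}-\frac{e^p_{yy}}{1-n_y^2}\right].
\end{equation}
Let $\psi_x$ be the polar angle of the projection of $\hat x$ onto the plane normal to $\hat n$. Then $e^+_{xx}+ie^\times_{xx}=(1-n_x^2)e^{2i\psi_x}$, and similarly for $\hat y$. The two projections have inner product $-n_xn_y$. The sum of squares over polarizations is therefore
\begin{equation}
\frac14\big|e^{2i\psi_x}-e^{2i\psi_y}\big|^2=\sin^2(\psi_x-\psi_y)=1-\frac{n_x^2n_y^2}{(1-n_x^2)(1-n_y^2)}=\frac{u^2}{u^2+\frac14(1-u^2)^2\sin^22\phi},
\end{equation}
where $\phi$ is the azimuth of $\hat n$. The average of $1/(a+b\sin^22\phi)$ is $[a(a+b)]^{-1/2}$, so this expression averages to $2|u|/(1+u^2)$. Equation~\eqref{eq:alpha} then gives Eq.~\eqref{eq:asq}. Its two limits follow from $\int_0^1u^3\dd u/(1+u^2)=(1-\ln2)/2$ and $\int_0^1u\,\dd u/(1+u^2)=(\ln2)/2$.

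For one sightline, $\sum_pF_p^2=(1-\hat n\cdot\hat s)^2$. Using $\sin^2v\leq1$ gives $\alpha(\hat s,\hat s)\leq16/3$. Using $\sin^2v\leq v^2$ gives
\begin{equation}
\alpha(\hat s,\hat s)\leq\frac{\Delta^2}{4\pi}\int\dd^2\hat n\,(\mu+u)^2(1-\hat n\cdot\hat s)^2=\frac{6+2\mu^2}{15}\Delta^2,
\end{equation}
which becomes an equality as $\Delta\to0$. By the Cauchy--Schwarz inequality, $|\alpha(\hat s,\hat s')|$ never exceeds Eq.~\eqref{eq:aideal}.

Finally, $\alpha_\sq$ is at least one eighth of Eq.~\eqref{eq:aideal}. For $\Delta\leq\pi$, the inequality $\sin v\geq2v/\pi$ gives $\alpha_\sq\geq4(1-\ln2)\Delta^2/\pi^2>\Delta^2/15$. For $\Delta\geq\pi$, using $1+u^2\leq2$ gives $\alpha_\sq\geq1-2\sin\Delta/\Delta\geq1-1/\pi>2/3$.

\section{General Treatment of the Pair Statistic}\label{app:pair}
\subsection*{Construction}
We allow any finite set of sources, with signs $\epsilon_j=\pm1$ and detection probabilities $\pi_j\geq\pi_{\min}$. Any canceling combination can be written with weights $\pi_j\epsilon_j$, and the square has $\pi_j=1/4$. Set $z(t)=\sum_j\pi_j\epsilon_j\tau(t,\hat s_j)$. We call a function $\nu(t,j)$ \emph{admissible} if $\sum_j\pi_j\epsilon_j\nu(t,j)$ is linear in $t$. The dish noise, together with the offsets and drifts of the sources, is admissible.

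The points $p_k=(t_k,j_k)$ are independent draws, with $t_k$ uniform on $[0,T]$, and are independent of the functions $\tau$ and $\nu$. Given these functions and the points, the errors $\delta_k$ are independent and have mean zero. Angle brackets in this appendix denote averages over times in $[0,T]$, and $\E$ denotes the full expectation.

Choose a reference model in which $\nu$ is an admissible Gaussian process with mean zero and covariance $K(p,p')$, and $\delta_k$ is Gaussian with variance $\sigma^2$. Let $\hat\nu_k(p)$ and $e_k^2(p)$ be the posterior mean and variance of $\nu(p)$ in this model, given $y_1,\dots,y_{k-1}$ \cite{RW}. The mean is a linear combination of the functions $K(\cdot,p_i)$, so it is admissible for any data. The variance depends only on $p_1,\dots,p_{k-1}$ and does not increase with $k$. Define
\begin{equation}
q_k(t)=\Big[1+\sum_j\pi_j\,e_k^2(t,j)/\sigma^2\Big]^{-1},
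\end{equation}
\begin{equation}\label{eq:d}
d=\sum_n\frac{N\kappa_n}{N\kappa_n+\sigma^2},
\end{equation}
where $\kappa_n$ are the eigenvalues of $K$ as an integral operator under the distribution of $p$.

Let $R(t-t')=\int_0^\infty P(f)\cos\omega(t-t')\,\dd f$ be the correlation function for which we search. We regard it as an operator on $L^2(\dd t/T)$. Let $\Pi_k$ be the orthogonal projector that removes the two functions $\sqrt{q_k}$ and $t\sqrt{q_k}$. We define the filter, and a number $J_k\geq0$, by
\begin{equation}
Y_k=\Pi_k\sqrt{q_k}\,R\,\sqrt{q_k}\,\Pi_k,\qquad w_k=\sqrt{q_k}\,Y_k\sqrt{q_k},\qquad J_k=\tr Y_k^2 .
\end{equation}
By construction, $w_k$ depends only on $p_1,\dots,p_{k-1}$ and annihilates linear functions in either argument. It also satisfies
\begin{equation}\label{eq:wprop}
\big\langle w_k(t,t')R(t-t')\big\rangle=\Big\langle\frac{w_k(t,t')^2}{q_k(t)q_k(t')}\Big\rangle=J_k .
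\end{equation}

\subsection*{Mean and Variance}
Let the true $\nu$ be any admissible function, possibly dependent on the GW field. Fix $\tau$, $\nu$ and all bursts before $k$. Since $\nu-\hat\nu_k$ is admissible, averaging $r_k$ over $j_k$ and $\delta_k$ gives $z(t_k)$ plus a linear function of $t_k$. The average over $t_k$ against $w_i(t_i,t_k)$ removes the linear function. What remains of the $(i,k)$ term of $Q$ is $r_i\,\varphi(t_i)$, where $\varphi(t)=\langle w_i(t,t')z(t')\rangle_{t'}$.

The function $\varphi$ is fixed by $\tau$ and the bursts before $i$, and it is orthogonal to linear functions. The same argument applied to burst $i$ therefore gives $\langle w_i(t,t')z(t)z(t')\rangle$. The GW field is independent of the points, so
\begin{equation}\label{eq:mean}
\E Q=\sum_i(N-i)\,\E\big\langle w_i(t,t')\,R_{\rm true}(t-t')\big\rangle .
\end{equation}
This is linear in the true spectrum and independent of the noise. For $R_{\rm true}=R$ it equals $\sum_i(N-i)\E J_i$. Additional GW power outside the search band cannot lower it, because $w_i$ is a positive semidefinite kernel.

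Now suppose that there are no GWs and that the reference model is correct. Given all the points, the $r_k$ are Gaussian innovations. They are independent, with mean zero and variance $\sigma^2+e_k^2(p_k)$. Using $e_k^2\leq e_i^2$ for $k>i$, we find
\begin{equation}
\operatorname{Var}Q\leq\sum_{i<k}\E\Big\{w_i(t_i,t_k)^2\big[\sigma^2+e_i^2(p_i)\big]\big[\sigma^2+e_i^2(p_k)\big]\Big\}=\sigma^4\sum_i(N-i)\,\E J_i .
\end{equation}
In the last step we averaged over $p_i$ and $p_k$ and used Eq.~\eqref{eq:wprop}. Combining the mean and the variance gives
\begin{equation}\label{eq:rhoJ}
\rho^2\geq\sigma^{-4}\sum_i(N-i)\,\E J_i .
\end{equation}

\subsection*{Cost of the Calibration}
By Parseval's theorem,
\begin{equation}
M\equiv\frac1T\int_{-\infty}^\infty R(t)^2\,\dd t=\frac1{2T}\int_0^\infty P^2\,\dd f .
\end{equation}
The eigenvalues of $\sqrt{q_i}R\sqrt{q_i}$ lie between $0$ and $P_{\max}/2T$, where $P_{\max}=\sup_fP$. By Cauchy interlacing, projecting out two functions lowers the sum of squared eigenvalues by at most $2(P_{\max}/2T)^2$. We also have $qq'\geq1-(1-q)-(1-q')$ and $\langle R(t-t')^2\rangle_{t'}\leq M$ for every $t$. Together these give
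\begin{equation}\label{eq:Jbound}
J_i\geq M\big[1-\beta-2\langle1-q_i\rangle\big],\qquad
\beta\equiv1-\frac{\langle R^2\rangle}{M}+\frac{P_{\max}^2}{T\int P^2\dd f}.
\end{equation}

To bound $1-q_i$, define the leverage $H_i(p)=e_i^2(p)/[\sigma^2+e_i^2(p)]$. The function $v/(1+v)$ is increasing and subadditive, so $1-q_i(t)\leq\sum_jH_i(t,j)$. Hence $\E\langle1-q_i\rangle\leq\E H_i(p_i)/\pi_{\min}$.

Let $K_i$ be the $i\times i$ matrix of $K$ on the first $i$ points. By the Schur complement formula, $H_i(p_i)$ is the last diagonal entry of $K_i(K_i+\sigma^2)^{-1}$. The points are exchangeable, so all diagonal entries have the same expectation. Expand $K(p,p')=\Phi(p)\cdot\Phi(p')$ in its eigenfunctions. The nonzero eigenvalues of $K_i$ are those of $X=\sum_{m\leq i}\Phi(p_m)\Phi(p_m)^{\mathsf T}$, and $\E X={\rm diag}(i\kappa_n)$. Since $\tr[X(X+\sigma^2)^{-1}]$ is concave in $X$, Jensen's inequality gives
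\begin{equation}
\E H_i(p_i)=\frac1i\,\E\tr\big[X(X+\sigma^2)^{-1}\big]\leq\frac1i\sum_n\frac{i\kappa_n}{i\kappa_n+\sigma^2}\leq\frac di .
\end{equation}
Therefore $\E J_i\geq M\max[0,\,1-\beta-2d/(\pi_{\min}i)]$. Inserting this in Eq.~\eqref{eq:rhoJ} with $\pi_{\min}=1/4$ proves Eqs.~\eqref{eq:snr} and \eqref{eq:eff}.

For a flat band, the last term of $\beta$ is $1/BT$. In frequency space, $\langle R^2\rangle$ is the integral of $\frac14P(|f|)P(|f'|)$ against $\sin^2[\pi(f-f')T]/[\pi(f-f')T]^2$. Keeping only frequencies of equal sign, we obtain
\begin{equation}
1-\frac{\langle R^2\rangle}{M}\leq\frac2{BT}\int_0^\infty\min(v,BT)\,\frac{\sin^2\pi v}{\pi^2v^2}\,\dd v\leq\frac{3+2\ln(\pi BT)}{\pi^2BT},
\end{equation}
where we used $\sin^2\pi v\leq\min(1,\pi^2v^2)$. This proves Eq.~\eqref{eq:beta}.

It remains to bound $d$ for the example. Only the two transverse displacements and the relative clock error affect the square. Expand the white accelerations and the white clock frequency noise in Fourier series on $[0,T]$, and integrate. The zero modes, the integration constants, and the source offsets and drifts lie in a space of dimension ten. It consists of a linear function for each source and a quadratic for each axis. By interlacing, this space adds at most ten to $d$, whatever the amplitudes. The remaining modes, labeled by $n\neq0$, have
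\begin{equation}
\frac{N\kappa_n}{\sigma^2}=\frac{\lambda_a}{(2\pi n)^4}\ \ \text{(each axis)},\qquad
\frac{N\kappa_n}{\sigma^2}=\frac{\lambda_c}{(2\pi n)^2}\ \ \text{(clock)},\qquad
\lambda_a=\frac{NS_aT^3}{2\sigma^2},\quad\lambda_c=\frac{2NDT}{\sigma^2}.
\end{equation}
The factor $1/2$ in $\lambda_a$ is the average of $(\hat s_j\cdot\hat x)^2$ over the sources. Bounding the sums in Eq.~\eqref{eq:d} by integrals gives $d\leq10+\lambda_a^{1/4}/\sqrt2+\lambda_c^{1/2}/2$, which is Eq.~\eqref{eq:dbound}.

\section{General Treatment of the Angular Correlation}\label{app:angular}
We use two results of Book and Flanagan \cite{BF}. A plane wave deflects the apparent position of a distant source by
\begin{equation}
\delta s_a=\frac{\hat s_a+\hat n_a}{2(1+\hat n\cdot\hat s)}\,h_{bc}\hat s_b\hat s_c-\frac12h_{ab}\hat s_b .
\end{equation}
For an isotropic background, let $\zeta=\hat s\cdot\hat s'$ and $x=(1-\zeta)/2$. Resolve the two deflections along and normal to the great circle through the sources, with the same orientation at both points. Unlike components are uncorrelated. Each pair of like components has the one-sided cross spectrum $S_h\chi(x)/6$, where
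\begin{equation}
\chi(x)=1-7x-\frac{6x^2\ln x}{1-x}.
\end{equation}

Expanding Eq.~\eqref{eq:tau} to first order in $\Delta$ gives $\tau=-l\,(\hat b\cdot\delta\bm s+\frac12h_{ab}\hat b_a\hat s_b)$. The second term is linear in $\hat s$ and contributes only to $L$. Write $\hat s,\hat s'=\sqrt{1-x}\,\hat m\pm\sqrt x\,\hat e$, and let $b_m,b_e,b_k$ be the components of $\hat b$ along $\hat m$, $\hat e$ and $\hat k=\hat m\times\hat e$. The first term contributes $\Delta^2\Gamma_0$ to $\alpha$, with
\begin{equation}
\Gamma_0=\tfrac23\chi(x)\,W,\qquad W=b_k^2+(1-x)b_e^2-x\,b_m^2 .
\end{equation}
As a check, the four-source average of $\epsilon_i\epsilon_j\Gamma_0$ on the square is $\frac16[\chi(0)-2\chi(\frac12)+\chi(1)]=1-\ln2$, in agreement with Eq.~\eqref{eq:asq}.

Now write $\frac23\chi=\frac23(1-x)-g$, where $g(x)=4x+4x^2\ln x/(1-x)$. With $A=0.315$, define
\begin{equation}\label{eq:Gamma}
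\Gamma=A-g\,b_k^2-g_e\,b_e^2-g_m\,b_m^2,\qquad g_e=(1-x)g-\tfrac13x(1-2x),\qquad g_m=x\,[2(1-x)-g].
\end{equation}
We use the identities $(\mu+\mu')^2=4(1-x)b_m^2$, $(\mu-\mu')^2=4xb_e^2$ and $2(1-x)W=(1+\zeta)(1+\mu\mu')-(\mu+\mu')^2$. They give
\begin{align}
\Gamma_0-\Gamma&=\tfrac23(1-x)W-A-\tfrac1{12}\zeta(\mu-\mu')^2+\tfrac14(1-\zeta)(\mu+\mu')^2\nonumber\\
&=\tfrac13(1+\zeta)-A+\tfrac16\mu\mu'-\tfrac1{12}(1+4\zeta)(\mu^2+\mu'^2).
\end{align}
The term $\zeta\mu\mu'$ has canceled, and each remaining term is affine in $\hat s$ or in $\hat s'$. This proves Eq.~\eqref{eq:split}. The remainder there is uniformly $\mathcal O(\Delta^4)$, because Eq.~\eqref{eq:alpha} is even in $\Delta$ and $|F_p|\leq2$.

Since $b_k^2+b_e^2+b_m^2=1$, Eq.~\eqref{eq:gbound} follows if $g$, $g_e$ and $g_m$ all lie in $[0,0.63]$. In terms of $v=1-x$,
\begin{equation}
g=2v-8\sum_{n\geq2}\frac{v^n}{n^3-n},\qquad\sum_{n\geq2}\frac1{n^3-n}=\frac14 .
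\end{equation}
Hence $2x(1-x)\leq g\leq2(1-x)$. Also $\dd^2g/\dd v^2\leq-8/3-2v$, so $g$ is concave. At $v=1/2$ its value is $2(1-\ln2)$ and its slope is $12\ln2-8>0$. The maximum thus lies at $v>1/2$, where $\dd^2g/\dd v^2\leq-11/3$, and
\begin{equation}
g\leq2(1-\ln2)+\tfrac3{22}(12\ln2-8)^2<0.628 .
\end{equation}
Next, $0\leq g_m\leq2x(1-x)\leq1/2$. For $g_e$, the lower bound on $g$ gives $g_e\geq2x(1-x)^2-\frac13x(1-2x)\geq0$. If $x\leq1/2$, then $g_e\leq g$. If $x\geq1/2$, then $g_e\leq2(1-x)^2+\frac13x(2x-1)$. This bound is convex and takes the values $1/2$ and $1/3$ at the endpoints. All three functions therefore lie in the required range.

\section{Limits on Any Analysis}\label{app:limits}
Let the burst times be independent and uniform, and let the directions be drawn independently from any distribution $\pi$ on the sphere. The white noise is Gaussian, and its level may depend on the source. Given the times and directions, write the signal covariance matrix as $C=V+G$, where $V$ is its diagonal part. We denote the Frobenius norm by $\|\cdot\|$. Parseval's theorem gives
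\begin{equation}\label{eq:Gnorm}
\E\|G\|^2\leq\frac{N^2}{2T}\int_0^\infty\dd f\,\Big(\frac{S_h}{4\omega^2}\Big)^2\iint\alpha(\hat s,\hat s')^2\,\dd\pi\,\dd\pi' .
\end{equation}
For ideal dishes, Appendix~\ref{app:response} bounds the last factor by the square of Eq.~\eqref{eq:aideal}.

If the dish noise is arbitrary, the analysis must work in particular for the following choice. Take $c_A=-c_B$ and $\bm\xi_A=-\bm\xi_B$. At each frequency, Eq.~\eqref{eq:nu} is then $\cos(\Delta\mu/2)$ times an arbitrary affine function of $\hat s$. Choose this function to be $-\Pi\tau$, where $\Pi$ projects onto affine functions in $L^2(\pi)$. The sum $\tau+\nu$ is Gaussian. By Eq.~\eqref{eq:split}, its angular kernel is
\begin{equation}
\Delta^2(1-\Pi)\,\Gamma\,(1-\Pi)+\mathcal O(\Delta^4)
\end{equation}
in Hilbert--Schmidt norm. Projection cannot increase this norm, so Eq.~\eqref{eq:gbound} gives Eq.~\eqref{eq:acal}. In both cases, $\E\|G\|^2/2\sigma^4\leq\rho_{\max}^2$.

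For estimators, consider a signal whose power is scaled by a small $\theta\geq0$, with white-noise covariance $\sigma^2-\theta V$. The data covariance is $\sigma^2+\theta G$, and the Fisher information at $\theta=0$ is $\E\|G\|^2/2\sigma^4$. Adding independent dish noise can only reduce it. The Cram\'er--Rao inequality then gives $\rho\leq\rho_{\max}$.

For tests, compare the signal hypothesis $\Sigma_1=\sigma^2+C$ with the white-noise hypothesis $\Sigma_0=\sigma^2+V$, and set $\Sigma_v=\Sigma_0+vG$. Taylor's theorem for $\ln\det\Sigma_v$ expresses the Kullback--Leibler divergence as
\begin{equation}\label{eq:KL}
D_{\rm KL}=\frac12\int_0^1(1-v)\,\tr\big[(\Sigma_v^{-1}G)^2\big]\,\dd v\leq\frac{\|G\|^2}{4\sigma^4},
\end{equation}
where we used $\Sigma_v\geq\sigma^2$. By Pinsker's inequality, the detection probability of any test exceeds its false-alarm probability by at most $(D_{\rm KL}/2)^{1/2}$. Averaging over the times and directions gives the bound $\rho_{\max}/2$.

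If the white noise is known exactly, the same arguments apply with $G$ replaced by $C$. This adds $\E\|V\|^2/2\sigma^4$ to $\rho_{\max}^2$. At the threshold of Ref.~\cite{LWX} with $\Delta\ll1$, the entries of $V$ are at most $2.4\sigma^2/N$, so the addition is at most $2.9/N$.

Finally, we prove Eq.~\eqref{eq:cutoff}. Let $P_s$ be the power spectrum of sightline $\hat s$, and define the bandwidth as $B=\inf_s(\int P_s\,\dd f)^2/\int P_s^2\,\dd f$. Set $X=\|\Sigma_0^{-1/2}G\Sigma_0^{-1/2}\|$. Cross spectra obey $P_{ss'}^2\leq P_sP_{s'}$, and the entries of $\Sigma_0$ exceed $\int P_s\,\dd f$. Parseval's theorem and the Cauchy--Schwarz inequality therefore give $\E X^2\leq N^2/2BT$ for any GW amplitude.

For $X<1$ we have $\Sigma_v\geq(1-X)\Sigma_0$, so the integral in Eq.~\eqref{eq:KL} is at most $X^2/[4(1-X)^2]$. For $X\leq3/4$, Pinsker's inequality then bounds the difference of probabilities by $\sqrt2X$. For $X>3/4$ the same bound is trivial. Taking the expectation gives $\sqrt2\,\E X\leq N/\sqrt{BT}$.

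\end{document}
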